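\documentclass[12pt,leqno]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amscd}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{On the push-forward of the characteristic cycle\\
from a surface to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a simpler proof of T.~Saito's theorem on the
proper push-forward of characteristic cycles
from a surface to a curve.
A change of scale on the projective line
takes the place of Epp's theorem and of perverse sheaves.
\end{abstract}

Let $f\colon X\to Y$ be a morphism of smooth schemes over a
perfect field, proper on the support of a constructible
complex ${\cal F}$.
T.~Saito conjectured the equality
$CCRf_*{\cal F}=f_*CC{\cal F}$ for the characteristic cycles
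\cite[Conjecture 1]{prop}.
He proved it when $X$ is a surface, $Y$ is a curve and
$f$ is smooth and $SS{\cal F}$-transversal over a dense open
subset of $Y$ \cite[Theorem 6]{prop}.
We reprove this result as Theorem \ref{thm1}.

The index formula (\ref{eqif}) controls the sum,
over the points of $Y$, of the differences between the two sides.
By the Milnor formula (\ref{eqMil}), a fiber with only finitely
many characteristic points contributes nothing.
To isolate a point $y$, one therefore looks for a covering of $Y$,
\'etale over $y$, and for a model of $(X,{\cal F})$ over it
whose other fibers are all of this kind.
This plan is Saito's, and we keep it.
His model is the normalized base change of $X$.
He applies Epp's theorem \cite{Epp} to $X$ and to a covering
trivializing the sheaf, and then bounds the singular support of an
intermediate extension that may still be wildly ramified along the fibers.
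Later works treat higher dimensions, which we do not,
by heavier means:
alterations and stable reduction in \cite{cond},
$\infty$-categorical gluing in \cite{Abe}
and microlocalization in \cite{SXY}.

Our observation is that the other fibers need not be improved,
because they can be contracted.
We write $X$ as a finite covering of ${\mathbf P}^1\times Y$ and,
near a point with uniformizer $\pi$, we replace the coordinate $x$
of ${\mathbf P}^1$ by $x/\pi^m$ for a large $m$.
The old fiber collapses to finitely many points above $\infty$.
The rest of the new fiber is the reduction of small discs
on which ${\cal F}$ is constant, so that no ramification
is left to study there.
The only computation is the substitution in Lemma \ref{lmdisc}.

\medskip

We first recall what we use from \cite{Be} and \cite{CC}.
Let $k$ be a perfect field.
Smooth schemes over $k$ are understood to be separated,
of finite type and equidimensional.
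The coefficients lie in a finite field $\Lambda$ of
characteristic $\ell\neq{\rm char}\ k$, and a constructible complex
on $X$ is an object of $D^b_c(X,\Lambda)$.
Complexes of finite tor-dimension over a finite local ring
reduce to this case by the derived tensor product with the residue field.

For a constructible complex ${\cal F}$ on a smooth scheme $X$,
the singular support $SS{\cal F}\subset T^*X$ is a closed conical
subset of pure dimension $\dim X$, and
the characteristic cycle $CC{\cal F}$ is an integral linear combination
of its irreducible components.
The singular support meets the $0$-section $T^*_XX$ along the support of
${\cal F}$, and lies in $T^*_XX$ if the cohomology sheaves
of ${\cal F}$ are locally constant.
Both $SS$ and $CC$ commute with the extension of $k$ to its algebraic
closure, with \'etale pull-back and with push-forward by closed
immersions of smooth schemes
(\cite[Sections 1, 2]{Be}, \cite[Section 5]{CC}).

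Let $f\colon X\to Y$ be a morphism to a smooth curve.
We write $df=f^*dt$ for a local coordinate $t$ on $Y$,
and call a closed point $u\in X$ {\em characteristic} if
$df(u)\in SS{\cal F}$.
Thus $f$ is $SS{\cal F}$-transversal exactly when it has no
characteristic point.
Away from the characteristic points, $f$ is locally acyclic
relatively to ${\cal F}$.
Suppose that $k$ is algebraically closed.
If a punctured neighborhood of $u$ contains no characteristic point,
the total dimension $\dim{\rm tot}=\dim+{\rm Sw}$ of the vanishing
cycles at $u$ is given by the Milnor formula \cite[Theorem 5.9]{CC}
\begin{equation}
-\dim{\rm tot}\,\phi_u({\cal F},f)=(CC{\cal F},df)_{T^*X,u}.
\label{eqMil}
\end{equation}
For projective $X$, we have the index formula \cite[Theorem 7.13]{CC}
\begin{equation}
\chi(X,{\cal F})=(CC{\cal F},T^*_XX)_{T^*X}.
\label{eqif}
\end{equation}
As in \cite{prop}, we also use the classical fact that a smooth surface
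is quasi-projective: it has a smooth compactification, and
a proper smooth surface is projective.

We call the pair $(f,{\cal F})$ {\em admissible} if $f$ is proper on the
support of ${\cal F}$ and the characteristic points lie
in finitely many fibers.
For such a pair, $f_*CC{\cal F}$ is obtained by refined pull-back and
proper push-forward along
$T^*X\gets X\times_YT^*Y\to T^*Y$.
It is a class of dimension $1$ on the union of $T^*_YY$ and finitely
many fibers $T^*_yY$, hence a well-defined cycle.
For a section $\omega$ of $T^*Y$, the functoriality of refined pull-backs
and their compatibility with proper push-forward \cite[Chapter 6]{Ful} give
\begin{equation}
\omega^!f_*CC{\cal F}=f_*\bigl((f^*\omega)^!CC{\cal F}\bigr).
\label{eqpr}
\end{equation}

From here to the end of the proof of Proposition \ref{prmodel},
the field $k$ is algebraically closed and $Y$ is connected.
For an admissible pair, we define integers $c$ and $\delta_y$ by
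\begin{equation}
f_*CC{\cal F}-CCRf_*{\cal F}
=c\cdot[T^*_YY]+\sum_y\delta_y\cdot[T^*_yY].
\label{eqdef}
\end{equation}
The following is a variant of \cite[Lemma 3]{prop}
in which $c$ is left undetermined.

\begin{lm}\label{lmdef}
Let $(f\colon X\to Y,{\cal F})$ be an admissible pair.

{\rm 1.}
The characteristic points and the cycle {\rm (\ref{eqdef})}
are compatible with \'etale base change on $Y$.
They are unchanged if ${\cal F}$ is replaced by $i_!{\cal F}$,
for an immersion $i\colon X\to P$ over $Y$ into
a scheme $P$ smooth over $k$.

{\rm 2.}
If the fiber $X_y$ contains only finitely many characteristic points,
then $\delta_y=0$.

{\rm 3.}
If $X$ and $Y$ are projective, then
$\sum_y\delta_y=c\cdot\chi(Y)$, where $\chi(Y)=\chi(Y,\Lambda)$.
\end{lm}

\begin{proof}
1.
The support of ${\cal F}$ is proper over $Y$, hence closed in $P$.
Both assertions therefore follow from the compatibilities
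with \'etale pull-back and closed immersions recalled above,
and from the transitivity of the push-forward of cycles.

2.
We may assume that $Y$ has a coordinate $t$ with $dt$ nowhere zero
and that every characteristic point lies in $X_y$.
By proper base change,
$\phi_y(Rf_*{\cal F},{\rm id})=\bigoplus_u\phi_u({\cal F},f)$,
where $u$ runs through the characteristic points.
Applying (\ref{eqMil}) on $Y$ and on $X$, and then (\ref{eqpr}), we get
$$(CCRf_*{\cal F},dt)_{T^*Y,y}
=\sum_u(CC{\cal F},df)_{T^*X,u}
=(f_*CC{\cal F},dt)_{T^*Y,y}.$$
The section $dt$ misses $T^*_YY$ and meets $T^*_yY$ with
multiplicity $1$. Hence $\delta_y=0$.

3.
By (\ref{eqif}) and (\ref{eqpr}), the intersection number of
(\ref{eqdef}) with $T^*_YY$ is
$\chi(X,{\cal F})-\chi(Y,Rf_*{\cal F})=0$.
Since $T^*_YY$ has self-intersection $-\chi(Y)$,
this number is also $-c\cdot\chi(Y)+\sum_y\delta_y$.
\end{proof}

The covering of $Y$ is supplied by a standard approximation
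argument (cf.\ \cite[Section 1.2]{cond}).

\begin{lm}\label{lmapp}
Let $\bar Y$ be a connected projective smooth curve with function field $K$,
let $y\in\bar Y$ be a closed point
and let $L$ be a finite Galois extension of $K$.
Then there is a finite separable extension $K'$ of $K$ such that the
normalizations $Y''\to Y'\to\bar Y$ in $K'L\supset K'$ have the
following properties:
$Y'\to\bar Y$ is \'etale at every point above $y$, and
$Y''\to Y'$ is \'etale at every point not above $y$.
\end{lm}

\begin{proof}
Write $L=K[z]/(g)$ with $g$ monic of degree $n$, and
let $g_0\in k[z]$ be monic of degree $n$ with distinct roots.
By weak approximation, take a monic $h\in K[z]$ of degree $n$
that is close to $g_0$ at $y$ and close to $g$ at the finitely many points
$v\neq y$ ramified in $L$.
By Krasner's lemma, we have
$K_y[z]/(h)\simeq K_y^n$ and $K_v[z]/(h)\simeq L\otimes_KK_v$
over the completions.
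Let $K'$ be generated over $K$ by a root of $h$.
Then $y$ splits completely in $K'$.
At a point of $Y'$ above one of the $v$, the completion of $K'$
contains a copy of $L$, so this point splits completely in $K'L$.
Above the remaining points other than $y$,
the extension $L/K$ is unramified, and so is $K'L/K'$.
\end{proof}

The next lemma is an algebraic form of the familiar fact that an \'etale
morphism over a valued field can be inverted on a small disc around a
rational point (cf.\ \cite{Ki}).
The substitution in its proof is an iterated dilatation
\cite[Section 3.2]{BLR}.

\begin{lm}\label{lmdisc}
Let $R$ be an integral domain and let $\pi\in R$ be such that
$E=R[1/\pi]$ is a field.
Let $W\to{\rm Spec}\ E[x]$ be an \'etale morphism with an
$E$-rational point $w$ above $x=0$.
Then, for $m$ large and $x'=x/\pi^m$, there is an affine \'etale morphism
$N\to{\rm Spec}\ R[x']$ that is an isomorphism modulo $\pi$ and such that
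$N_E\to{\rm Spec}\ E[x]$ factors through $W$.
\end{lm}

\begin{proof}
By the local structure of \'etale morphisms, we may assume that
$W={\rm Spec}\ E[x,z,1/h]/(g)$, with $w=(0,0)$, $h(0,0)=1$ and
$\partial_zg(0,0)\neq0$.
Taking the linear part of $g$ as the new variable $z$, we may assume that
$g-z$ has only terms of degree $\geqq2$.
For $m$ large, the polynomials
$$g'=\pi^{-m}g(\pi^mx',\pi^mz'),\qquad h'=h(\pi^mx',\pi^mz')$$
lie in $R[x',z']$ and satisfy $g'\equiv z'$ and $h'\equiv1$ modulo $\pi$.
So we can take
$N={\rm Spec}\ R[x',z',1/(h'\cdot\partial_{z'}g')]/(g')$.
\end{proof}

We now construct the model.
As is usual in the study of reduction of curves
(see for example \cite{AW}), it is the normalization of a
model of the projective line in a finite covering.
Subscripts denote base change.

\begin{pr}\label{prmodel}
Let $(f\colon X\to Y,{\cal F})$ be an admissible pair, with $X$ a connected
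surface. Let $y\in Y$ be a closed point and let
$\bar Y$ be the smooth compactification of $Y$.
Then there exist a finite morphism $q\colon Y'\to\bar Y$ of connected
projective smooth curves, an open neighborhood $U\subset q^{-1}(Y)$
of $q^{-1}(y)$ \'etale over $Y$,
and a constructible complex ${\cal F}'$ on
$P={\mathbf P}^r\times Y'$ for some $r$,
with the following properties:

{\rm (1)}
The restriction of ${\cal F}'$ to $P_U$ is isomorphic to
$i_!{\cal F}_U$ for an immersion $i\colon X_U\to P_U$ over $U$.

{\rm (2)}
Outside the fibers over $q^{-1}(y)$, the pair
$(P\to Y',{\cal F}')$ has only finitely many characteristic points.
\end{pr}

\begin{proof}
We are free to shrink $Y$ around $y$.
So we assume that $Y$ is affine and that
every characteristic point lies in $X_y$.
By Lemma \ref{lmdef}.1, once (1) holds, it is enough to check (2) over the
finite set $S=Y'\sm U$.
Fix an immersion $X\to{\mathbf P}^r\times Y$ over $Y$
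and let $K$ be the function field of $Y$.

If the support of ${\cal F}$ has finite generic fiber over $Y$,
we take $Y'=\bar Y$, $U=Y$ and let ${\cal F}'$ be the extension by zero.
Its support has only finitely many points over $S$, and (2) follows.
Otherwise the support is $X$.
Then $f$ is proper with fibers of dimension $1$, and it is smooth
at the non-characteristic points since $SS{\cal F}\supset T^*_XX$.
We treat this case in three steps.

First, we choose $Y'$.
Two general linear forms on ${\mathbf P}^r$ have no common zero on the curve
$X_y$, and their ratio has non-zero differential along the fiber
at a given smooth point of $f$.
After removing from $Y$ the image of their common zeros on $X$, we obtain
a generically \'etale morphism $X\to{\mathbf P}^1\times Y$.
It is proper and affine, hence finite.
Over a separable closure of the function field of ${\mathbf P}^1\times Y$,
it becomes a finite union of points, on each of which ${\cal F}$ is constant.
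Passing to the limit, we find a non-empty scheme $W$ \'etale over
${\mathbf A}^1\times Y$ with the following property:
\begin{itemize}
\item[$(*)$]
$X\times_{{\mathbf P}^1\times Y}W$ is a disjoint union of copies of $W$,
and on each copy the pull-back of ${\cal F}$ is isomorphic
to a constant complex.
\end{itemize}
The image of $W_K$ in ${\mathbf A}^1_K$ is open and dense.
After translating the coordinate $x$ of ${\mathbf A}^1$ by an element of $k$,
we may thus assume that $W_K$ has a point above $x=0$.
This point is defined over a finite Galois extension $L$ of $K$.
Let $Y''\to Y'\overset q\to\bar Y$ be as in Lemma \ref{lmapp}
and let $U\subset q^{-1}(Y)$ be the locus where $q$ is \'etale.
The set $S=Y'\sm U$ is non-empty and disjoint from $q^{-1}(y)$,
so $Y''\to Y'$ is \'etale over $S$.

Second, we change the scale along $S$.
Take a rational function $\pi$ on $Y'$ with a simple zero at each point
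of $S$, and an open neighborhood $U_1$ of $S$ on which its divisor is $S$.
Choose one point of $Y''$ above each point of $S$ and let $R$ be the
semi-local ring of $Y''$ at these points.
Then ${\rm Spec}\ R/\pi R=S$, and $E=R[1/\pi]$ is the function field
of $Y''$, which contains $L$.
Lemma \ref{lmdisc} applied to $W_E$ gives an integer $m$ and a scheme $N$.

Let $B$ be the ${\mathbf P}^1$-bundle over $Y'$ obtained by gluing
${\mathbf P}^1\times U$, with coordinate $x$, to
${\mathbf P}^1\times U_1$, with coordinate $x'=x/\pi^m$.
We spread $N$ out over an affine neighborhood $T\subset Y''$ of the chosen
points, \'etale over $U_1$ and containing no other point above $S$.
After removing finitely many points of $T_U$,
the morphism $N_E\to W$ extends to $N_U$.
Thus we have an \'etale morphism
$N\to{\mathbf A}^1\times T\to B$
such that $N_S$ maps isomorphically onto
$B_S\sm(\{\infty\}\times S)$ and
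$N_U\to{\mathbf P}^1\times Y$ factors through $W$.

Let $X'$ be the normalization of $B$ in $X_U$.
It is finite over $B$, hence projective, and $X'_U=X_U$.
Form the cartesian diagram
$$\begin{CD}
X'@<e<<N'\\
@VVV@VVV\\
B@<<<N.
\end{CD}$$
By $(*)$, the scheme $N'_U$ is a disjoint union of copies of $N_U$.
Since $N$ is smooth over $Y'$ and normalization commutes with \'etale base
change, $N'$ is a disjoint union of copies of $N$.
In particular, $N'$ is smooth over $Y'$.
Again by $(*)$, there are a complex ${\cal M}$ on $N'$,
constant on each copy, and an isomorphism
$\alpha\colon{\cal M}_U\to e_U^*{\cal F}_U$.
Moreover, $e_S\colon N'_S\to X'_S$ is an open immersion.
Its complement is the inverse image of $\{\infty\}\times S$ and is finite.

Third, we glue ${\cal F}_U$ and ${\cal M}$.
Let $j\colon X_U\to X'$ be the open immersion and set
$${\cal G}={\rm Cone}\bigl(j_!e_{U!}{\cal M}_U\longrightarrow
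e_!{\cal M}\oplus j_!{\cal F}_U\bigr),$$
where the first component is the canonical morphism and the second is
induced by the adjoint of $-\alpha$.
Over $U$, the first component is an isomorphism.
Hence ${\cal G}_U={\cal F}_U$, and the morphism
${\cal M}\to e^*{\cal G}$ adjoint to $e_!{\cal M}\to{\cal G}$
restricts to $\alpha$.
Over $S$, we have ${\cal G}_S=e_{S!}{\cal M}_S$, and
${\cal M}\to e^*{\cal G}$ is again an isomorphism because $e_S$
is an open immersion.
Therefore ${\cal G}$ has locally constant cohomology sheaves on the open
subscheme $e(N')\subset X'$, which is smooth over $Y'$.

Take a closed immersion $X'\to P={\mathbf P}^r\times Y'$ over $Y'$,
for a possibly different $r$,
and let ${\cal F}'$ be the direct image of ${\cal G}$.
Then (1) holds.
Along $e(N')$, the singular support of ${\cal F}'$ lies in the conormal
bundle of $e(N')$. Since $e(N')$ is smooth over $Y'$,
it contains no characteristic point.
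The characteristic points over $S$ thus belong to the finite set
$X'_S\sm e(N'_S)$, and (2) follows.
\end{proof}

\begin{thm}[{\cite[Theorem 6]{prop}}]\label{thm1}
Let $f\colon X\to Y$ be a morphism from a smooth surface to a smooth curve
over a perfect field $k$, and let ${\cal F}$ be a constructible complex on
$X$ whose support is proper over $Y$.
Assume that $f_V\colon X_V\to V$ is $SS{\cal F}$-transversal for some dense
open subscheme $V\subset Y$.
Then
$$CCRf_*{\cal F}=f_*CC{\cal F}$$
as cycles on $T^*Y$.
\end{thm}

In \cite{prop}, the morphism $f_V$ is also assumed to be smooth.
Transversality already implies this near the support of ${\cal F}$.

\begin{proof}
We may assume that $k$ is algebraically closed.
The pair $(f,{\cal F})$ is admissible and, by Lemma \ref{lmdef}.1,
the question is \'etale local on $Y$.
Every closed point of $Y$ has a connected \'etale neighborhood whose smooth
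compactification has genus $\geqq2$.
Indeed, by the Hurwitz formula, it suffices to extract an $\ell$-th root
of a rational function that is invertible at the point and has at least
five simple zeros.
So we may assume that $Y$ is connected and that $\chi(\bar Y)<0$.
By additivity, we may also assume that $X$ is connected.

Let $y\in Y$ be a closed point, and take $q\colon Y'\to\bar Y$ and
${\cal F}'$ as in Proposition \ref{prmodel}.
The pair $(P\to Y',{\cal F}')$ is admissible by (2).
Consider its cycle (\ref{eqdef}).
By (1) and Lemma \ref{lmdef}.1, the coefficient of the $0$-section is $c$,
and the coefficient at each of the $\deg q$ points above $y$ is $\delta_y$.
By (2) and Lemma \ref{lmdef}.2, the other coefficients vanish.
Hence Lemma \ref{lmdef}.3 gives
\begin{equation}
\deg q\cdot\delta_y=c\cdot\chi(Y'),
\label{eqend}
\end{equation}
and $\chi(Y')<0$ by the Hurwitz formula.
If we take $y$ in $V$, then $\delta_y=0$ by Lemma \ref{lmdef}.2,
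and (\ref{eqend}) shows that $c=0$.
For an arbitrary $y$, the equality (\ref{eqend}) now gives $\delta_y=0$.
\end{proof}

\end{document}
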